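\documentclass[10pt,headings=standardclasses,DIV=15]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bN}{\mathbf{N}}

\title{A short proof of the edge estimates for\\ trigonometric polynomial shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
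\maketitle

\begin{abstract}
Schober, Prestin and Stasyuk gave an upper and a lower estimate for the trigonometric shearlet coefficients of a periodic function with a curved edge. We give short proofs of both. The upper estimate follows from Green's formula and two integrations by parts along the edge, with angular exponent $3$ in place of $5/2$. For the lower estimate we rescale the edge to a parabola. A vanishing row of coefficients would then force a $2\times2$ determinant to vanish identically, although it has a pole. Each of the original statements needs an amendment: a remainder for the smooth part in the first, and a choice of the translate in the second. We show by examples that they are false without these amendments.
\end{abstract}

\section{Introduction}

Edges carry much of the information in an image, and one would like to read their position and direction from a discrete set of coefficients. For functions of one variable, jumps can be located with wavelets \cite{MH} and, in the periodic case, with localized trigonometric polynomials \cite{MP}.

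In the plane, the continuous shearlet transform resolves both position and direction. For the characteristic function of a smooth set it has exact order $a^{3/4}$ at scale $a$ if the shearlet is centered on the boundary and aligned with it, and it decays rapidly otherwise \cite{GLL,KLa}. The discrete problem is harder, because the sampling grid need not meet the edge. Guo and Labate \cite{GL} obtained a lower bound for suitable translates of discrete shearlets.

Schober, Prestin and Stasyuk \cite{SPS} treated the torus, with shearlets drawn from the de la Vall\'ee Poussin type wavelets of \cite{BP}. Their upper estimate rests on a smooth partition of unity and on the Fourier bounds for edge fragments of Cand\`es and Donoho \cite{CD}. Their lower estimate uses localization in polar coordinates, stationary phase and a case analysis of Fresnel integrals. The later extension to jumps of higher order \cite{SP} also works in the frequency domain.

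Here we derive both estimates from five elementary lemmata, using no result of these papers. The angular decay in the upper estimate improves. The lower estimate needs only two derivatives of the window and of the edge, and no monotonicity of the window. We do not prove the two theorems of \cite{SPS} in their literal wording, because in that wording they are false. The upper estimate needs a remainder term when the window is much smoother than the function. The lower estimate cannot hold for every translate near the edge: the fine coordinate of the translate has to be chosen, as it also is in the course of the proof in \cite{SPS}.

Several ingredients have predecessors. The passage to a boundary integral and the replacement of the edge by its Taylor parabola occur in \cite{GLL,GL,SPS}. Kutyniok and Petersen \cite{KP} work in the spatial domain with continuous, compactly supported shearlets. They reduce the transform to an integral of the generator over a parabolic region, and they design the generator so that this integral is nonzero. Lemma~\ref{lem:limit} is the same reduction for the present system. For compactly supported shearlets the exponent $3$ is due to Kutyniok and Lim \cite[Proposition 2.2]{KLi}. The pairing of frequencies in Lemma~\ref{lem:row} is familiar from the Meyer wavelet \cite[Chapter 4]{Dau}. We know of no earlier use of it, together with analytic continuation, to bound edge coefficients from below. This step replaces all estimates of Fresnel integrals.

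Section~\ref{sec:shearlets} recalls the shearlets and Section~\ref{sec:main} states the theorems. Section~\ref{sec:examples} contains the counterexamples. The remaining lemmata are in Section~\ref{sec:aux}, the theorems are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:ext} records what else the argument gives.

\section{Trigonometric polynomial shearlets}\label{sec:shearlets}

We follow the construction in \cite{SPS}. For $q\in\mathbb{N}$ let $\mathcal{W}^{2q}$ consist of the even functions $g\in C^{2q}(\R)$ which are positive on $(-\frac23,\frac23)$, vanish elsewhere, and satisfy $\sum_{n\in\Z}g(\cdot+n)=1$. Thus
\begin{equation}\label{eq:window}
g=1\ \text{ on }\left[-\tfrac13,\tfrac13\right],\qquad g(\mu)+g(1-\mu)=1\ \text{ for }0\le\mu\le1,
\end{equation}
and $\widetilde g(\lambda):=g(\lambda/2)-g(\lambda)$ vanishes unless $\frac13<\abs{\lambda}<\frac43$. For even $j\ge0$ and integers $\abs{\ell}\le2^{j/2}$ put
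\[
\Psi^{(\mathrm h)}(\boldsymbol\xi):=\widetilde g(\xi_1)g(\xi_2),\qquad
\bN^{(\mathrm h)}_{j,\ell}:=\begin{pmatrix}2^j&\ell\,2^{j/2}\\0&2^{j/2}\end{pmatrix},\qquad
\theta^{(\mathrm h)}_{j,\ell}:=\arctan\bigl(\ell\,2^{-j/2}\bigr).
\]
The last formula is used for all $\ell\in\Z$. The pattern is the grid
$\mathcal P(\bN^{(\mathrm h)}_{j,\ell})=(2^{-j}\Z\times2^{-j/2}\Z)\cap[-\frac12,\frac12)^2$.
By the \emph{row} of a pattern point $\by$ we mean the set of pattern points with the same coarse coordinate $y_2$. With $\widetilde\by:=\by-(2^{-j-1},0)^{\mathrm T}$, the horizontal shearlets are
\[
\psi^{(\mathrm h)}_{j,\ell,\by}(\bx):=\sum_{\bk\in\Z^2}\Psi^{(\mathrm h)}\Bigl(\bigl(\bN^{(\mathrm h)}_{j,\ell}\bigr)^{-\mathrm T}\bk\Bigr)\,\ee^{\ii\bk^{\mathrm T}(\bx-2\pi\widetilde\by)}.
\]
The vertical objects, with superscript $(\mathrm v)$, arise by exchanging the two coordinates. In particular $\theta^{(\mathrm v)}_{j,\ell}=\frac\pi2-\theta^{(\mathrm h)}_{j,\ell}$. It is therefore enough to give all proofs in the horizontal case, where we abbreviate
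\[
\eps:=2^{-j/2},\qquad \bN:=\bN^{(\mathrm h)}_{j,\ell},\qquad\theta:=\theta^{(\mathrm h)}_{j,\ell},\qquad\bz:=2\pi\widetilde\by .
\]
Then $\abs{\tan\theta}=\abs{\ell}\eps\le1$ and
\begin{equation}\label{eq:N}
\bN\bx=\bigl(\eps^{-2}(x_1+x_2\tan\theta),\ \eps^{-1}x_2\bigr)^{\mathrm T},\qquad
\bN^{-1}\bw=\bigl(\eps^2w_1-\eps w_2\tan\theta,\ \eps w_2\bigr)^{\mathrm T}.
\end{equation}
Throughout, $C$ denotes constants that are independent of $j$, $\ell$ and the translation parameter.

To describe the shearlets in the spatial domain, define the real functions
\[
\zeta(t):=\frac1{2\pi}\int_\R g(\lambda)\,\ee^{\ii\lambda t}\dd\lambda,\qquad
\eta_r(t):=\frac1{2\pi}\int_\R\frac{\widetilde g(\lambda)}{(\ii\lambda)^r}\,\ee^{\ii\lambda t}\dd\lambda,\qquad r\in\mathbb{N}_0 .
\]
They satisfy $\eta_{r+1}'=\eta_r$, $\int\zeta=1$ and $\int\eta_0=0$. Integrating by parts $2q$ times gives, for each $r$,
\begin{equation}\label{eq:decay}
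\bigl\lvert\zeta^{(r)}(t)\bigr\rvert+\abs{\eta_r(t)}\le C(1+\abs t)^{-2q}.
\end{equation}
Let $K_r(\bx):=\eps^{-3}\eta_r(w_1)\zeta(w_2)$, where $\bw=\bN\bx$. Since $\det\bN=\eps^{-3}$,
\begin{equation}\label{eq:K}
K_r=\eps^2\,\partial_1K_{r+1},\qquad\int_{\R^2}\abs{K_r}\le C .
\end{equation}
We use the inner product $\langle F,G\rangle_2:=(2\pi)^{-2}\int_{[-\pi,\pi)^2}F\overline G$.

\begin{lemma}\label{lem:kernel}
For every bounded measurable $2\pi$-periodic function $F$,
\[
\bigl\langle F,\psi^{(\mathrm h)}_{j,\ell,\by}\bigr\rangle_2=\int_{\R^2}F(\bx)K_0(\bx-\bz)\dd\bx=\int_{\R^2}F(\bz+\bN^{-1}\bw)\,\eta_0(w_1)\zeta(w_2)\dd\bw .
\]
\end{lemma}
\begin{proof}
Fourier inversion gives $\int K_0(\bx-\bz)\ee^{-\ii\bk^{\mathrm T}\bx}\dd\bx=\Psi^{(\mathrm h)}(\bN^{-\mathrm T}\bk)\,\ee^{-\ii\bk^{\mathrm T}\bz}$. Hence the shearlet and $(2\pi)^2\sum_{\bn\in\Z^2}K_0(\cdot+2\pi\bn-\bz)$ have the same Fourier coefficients and agree almost everywhere. Multiply by $F$ and integrate over a period.
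\end{proof}

\section{Main results}\label{sec:main}

Let $T$ be a domain with closure in $(-\pi,\pi)^2$, bounded by a simple closed curve whose arc length parametrization is twice differentiable with bounded curvature. This covers the star-shaped sets of \cite{SPS}, where we take the radius function to be positive so that normals and curvature are defined. We consider
\[
f=f_0+f_1\chi_T\ \text{ on }[-\pi,\pi)^2,\qquad f_0\in C^u(\mathbb T^2),\quad f_1\in C^u([-\pi,\pi]^2),\quad u\ge2,
\]
and write $f^{2\pi}$ for the periodic extension. We take $f_0$ to be smooth on the torus, since otherwise the sides of the square would be further edges.

Divide $[-\pi,\pi)^2$ into half-open squares of side $2\pi\,2^{-j/2}$, and let $\mathcal Q_j^1$ be the set of those that meet $\partial T$.

\begin{theorem}\label{thm:upper}
Let $g\in\mathcal W^{2q}$ with $q\ge2$, and let $i\in\{\mathrm h,\mathrm v\}$. In every $Q\in\mathcal Q_j^1$ choose any point $\bx_Q\in\partial T\cap Q$, and let $(\cos\gamma_Q,\sin\gamma_Q)^{\mathrm T}$ be normal to $\partial T$ there. Then, for all $j$, $\ell$ and $\by$,
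\begin{equation}\label{eq:upper}
\abs{\bigl\langle f^{2\pi},\psi^{(i)}_{j,\ell,\by}\bigr\rangle_2}\le C\sum_{Q\in\mathcal Q_j^1}\Bigl(1+2^j\abs{\bx_Q-2\pi\widetilde\by}_2^2\Bigr)^{-q}\Bigl(1+2^{j/2}\bigl\lvert\sin(\theta^{(i)}_{j,\ell}-\gamma_Q)\bigr\rvert\Bigr)^{-3}+C\,2^{-uj},
\end{equation}
where $C$ depends only on $g$, $q$, $u$, $T$ and the $C^u$ norms of $f_0$ and $f_1$. The last term can be omitted if $u\ge q$. In particular it can be omitted for $q=2$, and for every $q$ if $f=\chi_T$.
\end{theorem}

Theorem 3.1 of \cite{SPS} is the case $u=2$, with exponent $5/2$ in place of $3$ and without the last term. Example~\ref{ex:upper} shows that this term is needed for $u=2$ and every $q\ge3$.

\begin{theorem}\label{thm:lower}
Let $g\in\mathcal W^2$, $i\in\{\mathrm h,\mathrm v\}$ and $C_0,A_*>0$. There are $c,R>0$, depending only on $g$, $C_0$ and $A_*$, with the following property. Let $\bx_0\in\partial T$ have normal direction $(\cos\gamma,\sin\gamma)^{\mathrm T}$ and curvature $A_0$ with $\abs{A_0}\le A_*$, and let $j$ be large. If $\ell$ and $\by\in\mathcal P(\bN^{(i)}_{j,\ell})$ satisfy
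\begin{equation}\label{eq:near}
\abs{\bx_0-2\pi\widetilde\by}_2\le C_0\,2^{-j/2},\qquad
\gamma\text{ lies in the closed interval between }\theta^{(i)}_{j,\ell-1}\text{ and }\theta^{(i)}_{j,\ell+1},
\end{equation}
then the row of $\by$ contains a point $\by^*$ with
\[
\abs{\bN^{(i)}_{j,\ell}\bigl(\bx_0-2\pi\widetilde{\by}^*\bigr)}_2\le R
\qquad\text{and}\qquad
\abs{\bigl\langle\chi_T^{2\pi},\psi^{(i)}_{j,\ell,\by^*}\bigr\rangle_2}\ge c .
\]
The threshold for $j$ is independent of $\ell$ and $\by$. If the curvature of $\partial T$ is continuous, it is also independent of $\bx_0$.
\end{theorem}

The first inequality places $2\pi\widetilde\by^*$ within $O(2^{-j/2})$ of $\bx_0$ and within $O(2^{-j})$ of the edge. For $C_0=2\pi$ and large $j$, every boundary point satisfies \eqref{eq:near} for some $i$, $\ell$, $\by$ and one of the two orientations of the normal. So every point of the edge is detected, with its direction, at every fine scale.

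The hypotheses of \cite[Theorem 3.2]{SPS} imply \eqref{eq:near}. That theorem is worded with $\by^*=\by$, which Example~\ref{ex:lower} rules out. Theorem~\ref{thm:lower} keeps the scale, the shear and the coarse coordinate of $\by$, and changes only the fine coordinate.

\section{Examples}\label{sec:examples}

The following examples show that both amendments are necessary. They are not used in the proofs.

\begin{example}\label{ex:upper}
Let $T$ be the unit disc, $f_1=0$ and $f_0(\bx)=\sum_{n\ge1}2^{-9n/2}\cos(4^nx_1)$, which belongs to $C^2(\mathbb T^2)$. Take $\ell=0$ and $\by=\mathbf 0$. Only the term $n=j/2$ meets the spectrum of the shearlet, and $\widetilde g(1)=\frac12$, so
\[
\abs{\bigl\langle f^{2\pi},\psi^{(\mathrm h)}_{j,0,\mathbf 0}\bigr\rangle_2}=\tfrac12\,2^{-9j/4},\qquad j\ge2 .
\]
The sum in \eqref{eq:upper} has $O(2^{j/2})$ terms of size $O(2^{-qj})$, even if the angular factor is dropped. For $q\ge3$ it is $O(2^{-5j/2})$ and cannot bound the coefficient.
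\end{example}

\begin{example}\label{ex:lower}
Let $T$ be a smooth star-shaped set which coincides with $\{x_1<\beta+Ax_2^2\}$ near $\bx_0=(\beta,0)^{\mathrm T}$, where $0<\beta<\pi$. Take $\ell=0$ and $y_2=0$, so that $\gamma=\theta=0$. If $\abs{\beta-z_1}\le C_0\eps$, Lemma~\ref{lem:limit} below gives
\[
\bigl\langle\chi_T^{2\pi},\psi^{(\mathrm h)}_{j,0,\by}\bigr\rangle_2=F_A(D)+o(1),\qquad
F_A(D):=\int_\R\eta_1(At^2+D)\zeta(t)\dd t,\qquad D:=2^j(\beta-z_1).
\]
However small $C_0$ is, we can choose $y_1$ at each large scale so that \eqref{eq:near} holds and $D\to\infty$. These coefficients tend to $0$ by dominated convergence.

Even the stronger condition $\abs{\bx_0-\bz}_2\le2^{-j}$ does not help. The function $F_0=\eta_1$ is odd with $\eta_1'(0)>0$, so for all small $\abs A$ the function $F_A$ has a zero $D^*\in(-1,1)$. For almost every $\beta$ the sequence $4^n\beta$ is dense modulo $2\pi$. For such $\beta$ we can arrange $D\to D^*$ along a sequence of scales, and the coefficients again tend to $0$.
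\end{example}

\section{Auxiliary results}\label{sec:aux}

The first two lemmata serve the upper estimate. In them $\bz$ may be any point of $\R^2$. Let $\bx(t)$ be a periodic, positively oriented parametrization of $\partial T$ with constant speed $\eps$, so that $\abs{\bx''}_2\le C\eps^2$. Let $\gamma(t)$ be the angle of the normal, and write $\oint$ for the integral over one period. Put
\[
\bw(t):=\bN(\bx(t)-\bz),\qquad P:=w_1',\qquad\tau:=w_2',\qquad\omega:=(1+P^2)^{-1/2},
\]
and $W:=(1+\abs{w_1})^{-2q}(1+\abs{w_2})^{-2q}$. From \eqref{eq:N} and $\cos\theta\ge2^{-1/2}$ we read off
\begin{equation}\label{eq:curve}
\abs P=\frac{\abs{\sin(\theta-\gamma)}}{\eps\cos\theta},\qquad\abs{P'}\le C,\qquad\abs\tau\le1,\qquad\abs{\tau'}\le C\eps,\qquad\eps\le2\omega .
\end{equation}

\begin{lemma}\label{lem:green}
We have
\[
\abs{\int_Tf_1(\bx)K_0(\bx-\bz)\dd\bx}\le C\oint\omega^2\,W\dd t+C\eps^{2u}\int_T\abs{K_u(\bx-\bz)}\dd\bx .
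\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:K} and Green's formula $\int_T\partial_1F\dd\bx=\int_{\partial T}F\dd x_2$ a total of $u$ times. Since $\mathrm dx_2=\eps\tau\dd t$, this gives
\[
\int_Tf_1K_0(\cdot-\bz)=\sum_{r=0}^{u-1}(-\eps^2)^rJ_r+(-\eps^2)^u\int_T(\partial_1^uf_1)\,K_u(\cdot-\bz),\qquad
J_r:=\oint\partial_1^rf_1(\bx)\,\zeta(w_2)\,\tau\,\eta_{r+1}(w_1)\dd t .
\]
The terms with $r\ge1$ obey the claimed bound by \eqref{eq:decay} and $\eps^2\le4\omega^2$.

For $J_0$ let $\nu:=P\omega^2$. Then $1=\omega^2+\nu P$ and $P\eta_r(w_1)=(\eta_{r+1}(w_1))'$. Hence, for every periodic Lipschitz function $a$,
\[
\oint a\,\eta_r(w_1)\dd t=\oint a\,\omega^2\eta_r(w_1)\dd t-\oint(a\nu)'\,\eta_{r+1}(w_1)\dd t .
\]
Put $b:=f_1(\bx)\zeta(w_2)$. We use this identity with $a=b\tau$, $r=1$, and then with $a=b'\tau\nu$, $r=2$, and obtain
\[
J_0=\oint\Bigl[b\tau\omega^2\,\eta_1(w_1)-\bigl(b\,(\tau\nu)'+b'\tau\nu\omega^2\bigr)\eta_2(w_1)+(b'\tau\nu^2)'\,\eta_3(w_1)\Bigr]\dd t .
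\]
By \eqref{eq:curve} we have $\abs\nu\le\omega$ and $\abs{\nu'}\le\abs{P'}\omega^2\le C\omega^2$, and so $\abs{(\tau\nu)'}\le C\omega^2$. By \eqref{eq:decay} we have $\abs b+\abs{b'}+\abs{b''}\le C(1+\abs{w_2})^{-2q}$. The integrand is therefore at most $C\omega^2W$ in modulus.
\end{proof}

For $Q\in\mathcal Q_j^1$ write $\bx_Q=\bx(t_Q)$ and put
\[
\omega_Q:=\omega(t_Q),\qquad d_Q(\bz):=1+\eps^{-1}\abs{\bx_Q-\bz}_2 .
\]
On a simple closed regular $C^1$ curve, the shorter arc between two points is at most a constant times the chord. So there is a constant $C_1$ such that the intervals $I_Q:=[t_Q-C_1,t_Q+C_1]$ parametrize arcs which cover $\partial T$. On $I_Q$ the functions $P$ and $\eps^{-1}\abs{\bx-\bz}_2$ vary by at most a constant. Consequently
\begin{equation}\label{eq:IQ}
\omega\le C\omega_Q\qquad\text{and}\qquad d_Q(\bz)\le C\bigl(1+\eps^{-1}\abs{\bx-\bz}_2\bigr)\qquad\text{on }I_Q .
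\end{equation}

\begin{lemma}\label{lem:squares}
We have $\displaystyle\oint\omega^2\,W\dd t\le C\sum_{Q\in\mathcal Q_j^1}d_Q(\bz)^{-2q}\,\omega_Q^3$.
\end{lemma}
\begin{proof}
On $I_Q$, formulas \eqref{eq:IQ} and \eqref{eq:N} give $d_Q(\bz)\le C(1+\eps\abs{w_1})(1+\abs{w_2})$. Therefore
\[
d_Q(\bz)^{2q}\,W\le C\left(\frac{1+\eps\abs{w_1}}{1+\abs{w_1}}\right)^{2q}\le C\bigl((1+\abs{w_1})^{-2}+\eps\bigr).
\]
Since $\omega\le C\omega_Q$ and $\eps\le2\omega_Q$, it remains to show that $\int_{I_Q}(1+\abs{w_1})^{-2}\dd t\le C\omega_Q$. Let the constant $C_2\ge1$ bound $\abs{P-P(t_Q)}$ on $I_Q$. If $\abs{P(t_Q)}\le2C_2$, then $\omega_Q$ is bounded below and the claim is clear. Otherwise $\abs{w_1'}\ge\frac12\abs{P(t_Q)}$ on $I_Q$. Taking $w_1$ as the variable then bounds the integral by $4/\abs{P(t_Q)}\le C\omega_Q$.
\end{proof}

The other two lemmata serve the lower estimate and need only $q=1$. For a real polynomial $\phi$ let
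\[
\Lambda(\phi):=\int_{\{w_1<\phi(w_2)\}}\eta_0(w_1)\zeta(w_2)\dd\bw=\int_\R\eta_1(\phi(t))\,\zeta(t)\dd t .
\]
By dominated convergence, $\Lambda$ is continuous in the coefficients of $\phi$.

Suppose that \eqref{eq:near} holds with $i=\mathrm h$. Then $\abs{\tan\gamma}\le2$, so near $\bx_0$ the edge is a graph $\bx_0+(E(t),t)^{\mathrm T}$ with
\[
E(t)=-t\tan\gamma+At^2+o(t^2),\qquad\abs A=\tfrac12\abs{A_0}(1+\tan^2\gamma)^{3/2}\le6\abs{A_0}.
\]
We attach to $\by$ the polynomial
\begin{equation}\label{eq:phi}
\phi(t):=v_1+p\,(t-v_2)+A(t-v_2)^2,\qquad\bv:=\bN(\bx_0-\bz),\qquad p:=\ell-\eps^{-1}\tan\gamma .
\end{equation}
By \eqref{eq:near} we have $\abs p\le1$ and $\abs{v_2}\le C_0$.

\begin{lemma}\label{lem:limit}
Under \eqref{eq:near},
\[
\bigl\langle\chi_T^{2\pi},\psi^{(\mathrm h)}_{j,\ell,\by}\bigr\rangle_2=\pm\Lambda(\phi)+o(1)\qquad\text{as }j\to\infty,
\]
with the upper sign if $T$ lies to the left of the graph. The error is uniform in $\ell$ and $\by$, and also in $\bx_0$ if the curvature is continuous.
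\end{lemma}
\begin{proof}
Fix $L>0$ and let $\bw\in[-L,L]^2$. The point $\bz+\bN^{-1}\bw=\bx_0+\bN^{-1}(\bw-\bv)$ is within $O(\eps)$ of $\bx_0$. By \eqref{eq:N} it lies to the left of the graph exactly when
\[
w_1<v_1+\ell(w_2-v_2)+\eps^{-2}E\bigl(\eps(w_2-v_2)\bigr)=\phi(w_2)+o(1).
\]
So on $[-L,L]^2$, outside a set of measure $o(1)$, the function $\chi_T^{2\pi}(\bz+\bN^{-1}\bw)$ is the indicator of $\{w_1<\phi(w_2)\}$ or of its complement. Since $\int\eta_0=0$, the integrals of $\eta_0(w_1)\zeta(w_2)$ over these two regions are $\pm\Lambda(\phi)$. By Lemma~\ref{lem:kernel}, the error in the claimed formula is thus at most $o(1)$ plus the integral of $\abs{\eta_0(w_1)\zeta(w_2)}$ outside $[-L,L]^2$. That integral is at most $C/L$, and $L$ is arbitrary. If the curvature is continuous, compactness of $\partial T$ makes the graph neighborhood and the remainder $o(t^2)$ uniform in $\bx_0$.
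\end{proof}

\begin{lemma}\label{lem:row}
Let $\phi(t)=At^2+Bt+D$ be real, with $A\ne0$ or $\abs B\le1$. Then $\Lambda(\phi+2\pi m)\ne0$ for some $m\in\Z$.
\end{lemma}
\begin{proof}
The function $H(\lambda):=\int_\R\ee^{\ii\lambda\phi(t)}\zeta(t)\dd t$ is continuous, and $H(0)=1$. With $G(\lambda):=H(\lambda)/\lambda$, the definition of $\eta_1$ gives
\[
\Lambda(\phi+2\pi m)=\frac1{2\pi\ii}\int_\R\widetilde g(\lambda)G(\lambda)\,\ee^{2\pi\ii m\lambda}\dd\lambda .
\]
Up to a constant factor these are the Fourier coefficients of the continuous $1$-periodic function $\sum_{n\in\Z}(\widetilde gG)(\lambda+n)$. Suppose that they all vanish. Then this function is zero. We evaluate it at $\lambda=\mu$ and at $\lambda=2\mu$, where $\frac13\le\mu\le\frac23$. Each time at most two terms survive, and \eqref{eq:window} gives
\begin{align}
(1-g(\mu))\,G(\mu)+g(\mu)\,G(\mu-1)&=0,\label{eq:alias1}\\
(1-g(\mu))\,G(2\mu-2)+g(\mu)\,G(2\mu)&=0.\notag
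\end{align}
The vector $(1-g(\mu),g(\mu))$ is not zero, so the determinant
\[
\Delta(\mu):=G(\mu)\,G(2\mu)-G(\mu-1)\,G(2\mu-2)
\]
vanishes on $[\frac13,\frac23]$.

Let $A\ne0$. Insert the definition of $\zeta$ and a factor $\ee^{-\sigma t^2}$ into $H$, evaluate the Gaussian integral in $t$, and let $\sigma\to0^+$. This yields
\[
H(\lambda)=\frac{\ee^{\ii\lambda D}}{\sqrt{-4\pi\ii A\lambda}}\int_{-2/3}^{2/3}g(\xi)\exp\left(-\ii\,\frac{(\xi+B\lambda)^2}{4A\lambda}\right)\dd\xi,\qquad\lambda\ne0,
\]
with the principal square root. Thus $H$ is real analytic on $\R\setminus\{0\}$. Hence $\Delta$ is real analytic on $(0,1)$ and vanishes on this whole interval. But $\mu^2\Delta(\mu)\to\frac12H(0)^2=\frac12$ as $\mu\to0^+$, a contradiction.

Let $A=0$ and $\abs B\le1$. Now $H(\lambda)=\ee^{\ii\lambda D}g(B\lambda)$. At $\mu=\frac23$, equation \eqref{eq:alias1} says that $g(2B/3)=0$, so $\abs B=1$. Taking moduli in \eqref{eq:alias1} then gives
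\[
\frac{g(1-\mu)\,g(\mu)}{\mu}=\frac{g(\mu)\,g(1-\mu)}{1-\mu},
\]
which is false for $\frac13<\mu<\frac12$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
With $\bz_\bn:=\bz+2\pi\bn$, Lemma~\ref{lem:kernel} gives
\[
\bigl\langle f^{2\pi},\psi^{(\mathrm h)}_{j,\ell,\by}\bigr\rangle_2=\int_{\R^2}f_0\,K_0(\cdot-\bz)+\sum_{\bn\in\Z^2}\int_Tf_1\,K_0(\cdot-\bz_\bn).
\]
By \eqref{eq:K} the first term equals $(-\eps^2)^u\int(\partial_1^uf_0)K_u(\cdot-\bz)=O(\eps^{2u})$. To the other terms we apply Lemmata~\ref{lem:green} and~\ref{lem:squares}. The periodic copies of $T$ are disjoint, so $\sum_\bn\int_T\abs{K_u(\cdot-\bz_\bn)}\le C$. Since $\omega_Q$ does not depend on $\bn$, we obtain
\[
\abs{\bigl\langle f^{2\pi},\psi^{(\mathrm h)}_{j,\ell,\by}\bigr\rangle_2}\le C\sum_{Q\in\mathcal Q_j^1}\omega_Q^3\sum_{\bn\in\Z^2}d_Q(\bz_\bn)^{-2q}+C\eps^{2u}.
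\]
Let $\delta>0$ be the distance from $T$ to the boundary of the square. As $\abs{\bz}_\infty\le\pi+\pi\eps^2$, we have $\abs{\bx_Q-\bz_\bn}_2\ge\delta\abs{\bn}_\infty-\pi\eps^2$ for $\bn\ne\mathbf 0$. Hence $d_Q(\bz_\bn)\ge\delta\abs{\bn}_\infty/(\pi\eps)$, whereas $d_Q(\bz)\le C/\eps$. Because $2q>2$, the inner sum is at most $Cd_Q(\bz)^{-2q}$. Now \eqref{eq:upper} follows from
\[
d_Q(\bz)^2\ge1+2^j\abs{\bx_Q-\bz}_2^2,\qquad\omega_Q\le\sqrt2\,\bigl(1+2^{j/2}\abs{\sin(\theta-\gamma_Q)}\bigr)^{-1}.
\]

Finally, the periodic function $w_1$ has a critical point in some $I_Q$, and $\omega=1$ at this point. For this $Q$, \eqref{eq:IQ} gives $\omega_Q^3\,d_Q(\bz)^{-2q}\ge\eps^{2q}/C$. If $u\ge q$, this single term absorbs $\eps^{2u}=2^{-uj}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal K$ be the compact set of polynomials $v_1+p(t-v_2)+A(t-v_2)^2$ with
\[
\abs{v_1}\le\pi,\qquad\abs{v_2}\le C_0,\qquad\abs p\le1,\qquad\abs A\le6A_* .
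\]
By Lemma~\ref{lem:row}, the open sets $\{\phi:\Lambda(\phi+2\pi m)\ne0\}$, $m\in\Z$, cover $\mathcal K$. Finitely many of them suffice. So there are $M\in\mathbb N$ and $c>0$, depending only on $g$, $C_0$ and $A_*$, such that
\begin{equation}\label{eq:compact}
\max_{\abs m\le M}\abs{\Lambda(\phi+2\pi m)}\ge2c\qquad\text{for all }\phi\in\mathcal K .
\end{equation}

Let $\by$ satisfy \eqref{eq:near}. Replacing $y_1$ by $y_1-2^{-j}m$ adds $2\pi m$ to $v_1$ in \eqref{eq:phi} and leaves $v_2$, $p$ and $A$ unchanged. One such shift brings the polynomial into $\mathcal K$, and a second one attains the maximum in \eqref{eq:compact}. We arrive at a point $\by^*$ with $y_2^*=y_2$ whose data $\phi^*$ and $\bv^*$ satisfy
\[
\abs{\Lambda(\phi^*)}\ge2c,\qquad\abs{\bv^*}_2\le R:=C_0+(2M+1)\pi .
\]
By \eqref{eq:N} we have $\abs{\bx_0-2\pi\widetilde\by^*}_2\le3R\eps$. For large $j$ the point $\by^*$ therefore lies in $[-\frac12,\frac12)^2$ and belongs to the row of $\by$. Apply Lemma~\ref{lem:limit} to $\by^*$, with $3R$ in place of $C_0$. As soon as its error is below $c$, the coefficient at $\by^*$ has modulus at least $c$. The assertions on the threshold for $j$ follow from the uniformity in that lemma.
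\end{proof}

\section{Generalizations and possible extensions}\label{sec:ext}

The lower estimate extends to jumps of variable height. If $f_0$ and $f_1$ are merely continuous, then in the proof of Lemma~\ref{lem:limit} their rescalings converge uniformly on $[-L,L]^2$ to their values at $\bx_0$. The coefficient of $f=f_0+f_1\chi_T$ is then $\pm f_1(\bx_0)\Lambda(\phi)+o(1)$. So Theorem~\ref{thm:lower} holds for $f$ with the bound $c\abs{f_1(\bx_0)}$, where the threshold for $j$ now depends on $f$ and $\bx_0$. The half step in the definition of $\widetilde\by$ plays no role, so the proofs also apply to the unshifted system of \cite{SP}.

Lemma~\ref{lem:limit} also tells which individual coefficients are large. For $\phi$ as in Lemma~\ref{lem:row}, the function $D\mapsto\Lambda(\phi+D)$ is band-limited and not identically zero, so its zeros are isolated. Thus, for fixed $p$, $A$ and $v_2$, the coefficients stay bounded below when $v_1$ stays bounded and avoids a neighborhood of finitely many values. The two parts of Example~\ref{ex:lower} show these two conditions failing.

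The constants $c$ and $R$ come from compactness and are not explicit. For a given window they are determined by the one-dimensional integrals in \eqref{eq:compact}. We do not know the smallest admissible $M$.

\end{document}
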